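# The strange term at the critical exponent is universal: arbitrary perforations and arbitrary interaction ranges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brusca and Fusco computed the Γ-limit of vector-valued convolution-type and lattice energies with $d$-growth on periodically perforated domains of $\mathbb R^d$, when the interaction length is much smaller than the holes. We remove both the periodicity and the separation of scales. For arbitrary pinning sets in a lattice, the strange term is the Brusca–Fusco density integrated against the capacitary measure of the scalar $d$-Laplacian. The same holds for local quasiconvex energies with arbitrary compact holes, and for convolution energies with holes that are thick at the interaction scale. For periodic holes we determine the limit in every regime of the three scales. This gives the exact range of validity of the Brusca–Fusco formula for convolution energies, and a new regime in which the strange term can be non-convex.

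## 1. Setting and results

### 1.1 The energies

Let $d\ge2$, $m\ge1$, $q=d/(d-1)$, and let $\omega$ be the area of the unit sphere of $\mathbb R^d$. The set $\Omega\subset\mathbb R^d$ is bounded, open and Lipschitz. The parameters $\varepsilon,\delta,r$ depend on an index $j$, which we often omit. Γ-limits are taken in the strong $L^d$ topology, and limit functionals equal $+\infty$ outside $W^{1,d}$.

Let $\pi$ be Lebesgue measure on $\mathbb R^d$ or counting measure on $\mathbb Z^d$. As in [BF], the Borel function $f:\mathbb R^d\times\mathbb R^m\to[0,\infty)$ satisfies, for some $r_0>1$:

- **(H)** $f(\xi,tz)=t^df(\xi,z)$ for $t\ge0$.
- **(G)** $f(\xi,z)\ge c|z|^d$ for $\pi$-a.e. $|\xi|\le r_0$, and $f(\xi,z)\le M(\xi)|z|^d$ with $\int M(\xi)(1+|\xi|^d)\,d\pi<\infty$.
- **(L)** $|f(\xi,z)-f(\xi,z')|\le CM(\xi)(|z|^{d-1}+|z'|^{d-1})|z-z'|$.

For measurable $v$ and $A$, put
$$\partial^\xi_\varepsilon v(x)=\frac{v(x+\varepsilon\xi)-v(x)}{\varepsilon},\qquad E_\varepsilon(v;A)=\int\!\!\int_{A\cap(A-\varepsilon\xi)}f(\xi,\partial^\xi_\varepsilon v)\,dx\,d\pi(\xi).$$
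We consider three models on an open set $O$.

- **Continuous.** Here $\varepsilon\to0^+$, $\pi$ is Lebesgue measure, and $F_\varepsilon(v;O)=E_\varepsilon(v;O)$.
- **Discrete.** Here $\varepsilon\to0^+$ and $\pi$ is counting measure. Functions are constant on the cells $\alpha+[0,\varepsilon)^d$, $\alpha\in\varepsilon\mathbb Z^d$, and
$$F_\varepsilon(v;O)=\sum_{\xi\in\mathbb Z^d}\ \sum_{\alpha:\,[\alpha,\alpha+\varepsilon\xi]\subset O}f(\xi,v(\alpha+\varepsilon\xi)-v(\alpha)).$$
- **Local.** Here $\varepsilon=0$ and $F_0(v;O)=E_0(v;O)=\int_Og(\nabla v)$. The integrand $g$ is quasiconvex, positively $d$-homogeneous and comparable to $|\cdot|^d$.

In the first two models, $F_\varepsilon(\cdot\,;Q)$ Γ-converges on every cube $Q$ to $\int_Qg(\nabla u)$, where $g=f_{\rm hom}$ has the three properties just listed ([AABPT, Theorem 6.1], [AC, Theorem 4.1]). In all models, with $Q(L)=(-L/2,L/2)^d$, define
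$$\varphi(z)=\lim_{L\to\infty}(\log L)^{d-1}\min\Big\{\int_{Q(L)}g(\nabla v):\ v-z\in W^{1,d}_0(Q(L);\mathbb R^m),\ v=0\text{ on }Q(1)\Big\}.$$

Given sets $P_j$, call $v$ *admissible* if it vanishes on $P_j$. In the three models this means, respectively, almost everywhere, at lattice points, and quasi-everywhere. Let $\mathcal F_j(v)=F_{\varepsilon}(v;\Omega)$ for admissible $v$, and $\mathcal F_j(v)=+\infty$ otherwise.

### 1.2 Previous results

The strange term goes back to Marchenko–Khruslov and Cioranescu–Murat [CM]. For periodic holes and growth $p<d$, vector-valued energies were treated in [AB] (local), [AGL] (continuous) and [Fu] (discrete). For $p=d$, Sigalotti treated periodic holes in the local model [S1], and in the discrete model with $\varepsilon$ comparable to the hole size [S2]. The best result for the energies above is the following.

**Theorem (Brusca–Fusco [BF]).** *In the continuous or discrete model, let $P_j=\delta\mathbb Z^d+[-r/2,r/2]^d$ with $\delta\to0$ and $\delta/\varepsilon\in\mathbb N$. Assume $\varepsilon/r\to0$ and*
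$$r\sim\exp\big(-(\gamma\delta^d)^{1/(1-d)}\big),\qquad 0<\gamma<\infty.\tag{1.1}$$
*Then $\mathcal F_j$ Γ-converges to $\int_\Omega g(\nabla u)+\gamma\int_\Omega\varphi(u)$, and $\varphi$ is convex.*

For the scalar $d$-Laplacian, Gordon and Peres [GP] treat separated cavities of general shape near a sphere. For arbitrary holes there are compactness theorems for local equations [DD, DM] and monotone systems [CG]. Their extra term is abstract and may depend jointly on the operator and the holes. We use the following scalar case.

**Scalar compactness [DD, DM].** *Let $K_j$ be compact subsets of an open ball $D$. There are a subsequence and a nonnegative Borel measure $\mu$, possibly infinite and vanishing on sets of zero $d$-capacity, such that*
$$\int_D|\nabla v|^d\ \text{ on }W_0^{1,d}(D\setminus K_j)\quad\xrightarrow{\ \Gamma\ }\quad\int_D|\nabla v|^d+\int_D|v|^d\,d\mu\ \text{ on }X:=W^{1,d}_0(D)\cap L^d_\mu.\tag{1.2}$$

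Integrals against $\mu$ always use quasi-continuous representatives.

### 1.3 New results

**Theorem A (arbitrary perforations).** *Let $D\Supset\Omega$ be an open ball, and let the sets $P_j$ lie in a fixed compact subset of $D$. Assume that:*

- *in the discrete model, $P_j$ is any subset of $\varepsilon\mathbb Z^d$;*
- *in the local model, $P_j$ is any compact set;*
- *in the continuous model, $P_j$ is measurable and thick, meaning that $|P_j\cap B(x,\varepsilon)|\ge c_0\varepsilon^d$ for all $x\in P_j$, with $c_0>0$ fixed.*

*Put $K_j=\{\operatorname{dist}(\cdot,P_j)\le\varepsilon\}$ and pass to a subsequence along which (1.2) holds. Suppose that $\mu(\partial\Omega)=0$ and that $\mu$ is finite near $\partial\Omega$. Then $\mathcal F_j$ Γ-converges to*
$$\int_\Omega g(\nabla u)\,dx+\frac1\omega\int_\Omega\varphi(u)\,d\mu .$$

The strange term therefore factorizes. The measure $\mu$ does not depend on the energy density or on $m$, and the convex function $\varphi$ does not depend on the holes. No separation of the holes is assumed, and $\mu$ may be singular or infinite inside $\Omega$. The hypothesis at $\partial\Omega$ is automatic if the holes stay in a compact subset of $\Omega$.

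To my knowledge, Theorem A is new even in the local model. As an example, take $d=2$, $m=1$ and $g(Z)=AZ\cdot Z$ with $A$ symmetric and positive definite. A linear change of variables gives $\varphi(z)=2\pi\sqrt{\det A}\,z^2$, so the limit measure is $\sqrt{\det A}\,\mu$ whatever the geometry of the holes.

**Theorem B (periodic holes, all regimes).** *In the continuous or discrete model, let $P_j=\delta\mathbb Z^d+[-r/2,r/2]^d$ with $0<r\le\delta\to0$. In the discrete model assume $\delta/\varepsilon\in\mathbb N$. Put $\bar r=\max\{r,\varepsilon\}$ and suppose that the following limits exist in $[0,\infty]$:*
$$\gamma=\lim\frac{|\log\bar r|^{1-d}}{\delta^d},\qquad\beta=\begin{cases}\lim\,(r/(\varepsilon\delta))^d&\text{(continuous)},\\ \infty&\text{(discrete)}.\end{cases}$$
*Then $\mathcal F_j$ Γ-converges to $\int_\Omega g(\nabla u)+\int_\Omega\Psi_{\gamma,\beta}(u)$, where, with $\infty\cdot0=0$,*
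$$\Psi_{\gamma,\beta}(z)=\min_{y\in\mathbb R^m}\{\gamma\varphi(z-y)+\beta\kappa(y)\},\qquad\kappa(y)=\int\big(f(\xi,y)+f(\xi,-y)\big)\,d\pi(\xi).$$

If $\varepsilon=O(r)$, then $\beta=\infty$ and $\Psi_{\gamma,\beta}=\gamma\varphi$. Thus Theorem B contains the theorem of [BF]. It also settles the continuous case with $\varepsilon$ comparable to $r$, left open in [BF]: the density is the same local $\varphi$.

**Corollary C.** *Consider the continuous model with periodic holes.*

1. *Under (1.1), the conclusion of the Brusca–Fusco theorem holds if and only if $\varepsilon\delta/r\to0$.*
2. *For $m=2$ there are $f$ and $\gamma,\beta\in(0,\infty)$ for which the strange term is not convex. In particular, thickness cannot be dropped from Theorem A.*

### 1.4 Method

The main step is Proposition 7. It shows that a bounded sequence of positive measures in $W^{-1,q}$ loses compactness, up to a small error, only through radial fluxes across long annuli, which we call necks. Necks can overlap with unbounded multiplicity, but overlapping necks have very different slopes. Lipschitz truncation then separates their energies.

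We borrow concentric annuli and the use of convexity from [BF], torsion functions from [DM], and Lipschitz truncation from [AF]. We also use De Giorgi's averaging argument, dyadic estimates in the style of Hedberg–Wolff [HW], and random grids in the style of Nazarov–Treil–Volberg.

## 2. Tools

Write $E_\varepsilon(v)=E_\varepsilon(v;\mathbb R^d)$, and let $J_t$ be a radial mollifier supported in $B(0,t)$. The proofs are written for $\varepsilon>0$. In the local model, read $\nabla$ for $\partial^\xi_\varepsilon$ and $g$ for $f$, omit the $\xi$-integral, and put $J_0*v=v$.

In all models, $E_\varepsilon$ is translation invariant and, for $c,\rho>0$,
$$E_\varepsilon(c\,v(\cdot/\rho);\rho A)=c^dE_{\varepsilon/\rho}(v;A).$$
If $S_k$ are disjoint sets whose convex hulls lie in a fixed compact subset of $O$, then $\sum_kE_\varepsilon(v;S_k)\le F_\varepsilon(v;O)$ for small $\varepsilon$.

In the discrete model we also apply $E_\varepsilon$ to functions that are not piecewise constant. With $v^t(\alpha)=v(\alpha+\varepsilon t)$,
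$$E_\varepsilon(v)=\int_{[0,1)^d}F_\varepsilon(v^t;\mathbb R^d)\,dt.\tag{2.1}$$

### 2.1 The density $\varphi$

Let $\mathbb A_T=\{1<|x|<e^T\}$. Write $[p]$ for the mean of $p$ on the outer sphere minus its mean on the inner sphere. Let $\mathcal C(T,z)$ be the infimum of $\int g(\nabla p)$ over Lipschitz maps $p$ with $\nabla p$ compactly supported in $\mathbb A_T$ and $[p]=z$. Put
$$\varphi_T(z)=T^{d-1}\mathcal C(T,z)=\mathcal C(T,Tz)/T.$$

Rescaling and gluing give $\mathcal C(T+T',z+z')\le\mathcal C(T,z)+\mathcal C(T',z')$. Hence $\varphi_T$ converges to $\inf_T\varphi_T$, and the limit is convex, as in [BF]. Comparing cubes with balls identifies the limit with $\varphi$.

For $g=|\cdot|^d$ one has $\varphi_T=\omega|\cdot|^d$. So in general $\varphi$ is comparable to $|\cdot|^d$, and its convex conjugate $\varphi^*$ is finite and positively $q$-homogeneous.

Quasiconvexity gives $|g(Z)-g(Z')|\le C(|Z|+|Z'|)^{d-1}|Z-Z'|$. Adding a radial profile to a competitor then shows that the $\varphi_T$ are equi-Lipschitz on bounded sets. Therefore
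$$\varphi\le\varphi_T\le(1+\tau_T)\varphi,\qquad\tau_T\to0\ \text{ as }T\to\infty.\tag{2.2}$$

By the Hölder and Poincaré inequalities, the means of $p$ over concentric spheres or balls of radii $\rho\le\rho'$ differ by at most
$$C\big(1+\log(\rho'/\rho)\big)^{1/q}\|\nabla p\|_d.\tag{2.3}$$
The norm is taken over the larger ball. For two spheres, the annulus between them suffices.

**Lemma 1.** *After enlarging $\tau_T$, still with $\tau_T\to0$, every Lipschitz map $p$ satisfies, for $T\ge4$,*
$$T^{1-d}\varphi([p])\le(1+\tau_T)\int_{\mathbb A_T}g(\nabla p).$$

*Proof.* Let $\mathcal E=\int_{\mathbb A_T}|\nabla p|^d$ and $N=\lfloor\sqrt T\rfloor$. Among the $N$ innermost shells of logarithmic width one, choose one on which $\int|\nabla p|^d\le\mathcal E/N$. Do the same among the $N$ outermost shells. Let $z_-$ and $z_+$ be the means of $p$ on the chosen shells. Cutting $p$ off to these constants gives
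$$T^{1-d}\varphi(z_+-z_-)\le\mathcal C(T,z_+-z_-)\le\int_{\mathbb A_T}g(\nabla p)+C\mathcal E/N.$$
By (2.3), the vectors $[p]$ and $z_+-z_-$ have length at most $CT^{1/q}\mathcal E^{1/d}$ and differ by at most $CN^{1/q}\mathcal E^{1/d}$. Replacing one by the other changes the left side by at most $C(N/T)^{1/q}\mathcal E$. Finally, $\mathcal E\le C\int_{\mathbb A_T}g(\nabla p)$. ∎

### 2.2 Imposing the constraint

The function $\xi\mapsto\|\partial^\xi_\varepsilon v\|_d$ is subadditive. With (G), this gives $\|\partial^\xi_\varepsilon v\|_d^d\le C(1+|\xi|^d)E_\varepsilon(v)$ for $\xi\in\operatorname{supp}\pi$. Then (L) and Hölder's inequality give
$$E_\varepsilon(v+v')\le E_\varepsilon(v)+C\big(E_\varepsilon(v)^{1/q}\|\nabla v'\|_d+\|\nabla v'\|_d^d\big).\tag{2.4}$$

Let $\Theta(z)=\vartheta(|z|)z$, where $0\le\vartheta\le1$ and $|\vartheta(s)-\vartheta(s')|\le\tau|\log(s/s')|$ with $\tau\le1$. For $|z|\ge|z'|$,
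$$\Theta(z)-\Theta(z')=\vartheta(|z|)(z-z')+\big(\vartheta(|z|)-\vartheta(|z'|)\big)z',$$
and the last term has length at most $\tau|z-z'|$. The case $|z|\le|z'|$ is analogous. By (H) and (L),
$$f(\xi,\Theta(z)-\Theta(z'))\le f(\xi,z-z')+C\tau M(\xi)|z-z'|^d.\tag{2.5}$$

Put $\mathcal N_j=\{\operatorname{dist}(\cdot,P_j)<(d+2)\varepsilon\}$. In the local model put $\mathcal N_j=P_j$, with suprema understood quasi-everywhere.

**Lemma 2.** *Let $V_j\to u$ in $L^d(\mathbb R^d)$, with supports in a fixed bounded set and $E_\varepsilon(V_j)$ bounded. If $\sup_{\mathcal N_j}|V_j|\to0$, there are admissible $v_j\to u$ with $F_\varepsilon(v_j;\mathbb R^d)\le E_\varepsilon(V_j)+o(1)$.*

*Proof.* Take $s_j\to0$ larger than the supremum. Let $\vartheta$ be $0$ on $[0,s_j]$, $1$ on $[\sqrt{s_j},\infty)$, and affine in $\log s$ in between. Then $v=\Theta\circ V_j$ vanishes on $\mathcal N_j$ and tends to $u$. By (2.5), $E_\varepsilon(v)\le E_\varepsilon(V_j)+o(1)$. This proves the lemma except in the discrete model.

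In that model, $v^t$ is admissible for almost every $t$. Choose positive $\eta_j\to0$ with $\int\|v^t-u\|_d^d\,dt\le\eta_j^2$. By (2.1), some admissible $v^t$ satisfies
$$F_\varepsilon(v^t;\mathbb R^d)+\eta_j^{-1}\|v^t-u\|_d^d\le E_\varepsilon(v)+\eta_j.\qquad∎$$

### 2.3 Lipschitz truncation

Let $\mathcal L_\varepsilon(\lambda)$ be the class of functions $p+\varepsilon e$ with $\operatorname{Lip}p\le\lambda$ and $\sup|e|\le\lambda$. Such a function $v$ satisfies $|\partial^\xi_\varepsilon v|\le\lambda(|\xi|+2)$. Hence
$$E_\varepsilon(v;A)\le E_\varepsilon(v;A\setminus S)+C\lambda^d|A\cap S|.\tag{2.6}$$

If $v_j\in\mathcal L_{\varepsilon_j}(\lambda)$ converge locally uniformly to $p$, then for bounded open $A$,
$$\liminf E_{\varepsilon_j}(v_j;A)\ge\int_Ag(\nabla p).\tag{2.7}$$
This follows by exhausting $A$ with disjoint cubes and applying the homogenization theorem. In the discrete model, apply it to each $v_j^t$ and use Fatou's lemma in $t$.

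Suppose that $v_j\to u$ in $L^d(O)$ with $F_\varepsilon(v_j;O)$ bounded. By (G), on each compact subset of $O$ the mean of $\|v_j(\cdot+y)-v_j\|_d^d$ over $|y|\le\varepsilon$ is $O(\varepsilon^d)$. So on any $O'\Subset O$ we can write
$$v_j=\hat v_j+\varepsilon e_j,\qquad\hat v_j=J_\varepsilon*v_j.\tag{2.8}$$
After a cut-off outside $O'$, the functions $\hat v_j$ are bounded in $W^{1,d}(\mathbb R^d)$ and the $e_j$ are bounded in $L^d(\mathbb R^d)$. In particular $u\in W^{1,d}_{\rm loc}(O)$.

Put $H_j=\mathcal M|\nabla\hat v_j|+|e_j|$, where $\mathcal M$ is the maximal operator. Then $H_j$ is bounded in $L^d$. For each $\lambda>0$ there is a $C\lambda$-Lipschitz map $p_j^\lambda$ equal to $\hat v_j$ a.e. on $\{H_j\le\lambda\}$; see [AF]. Define
$$v_j^\lambda=p_j^\lambda+\varepsilon e_j1_{\{H_j\le\lambda\}}\in\mathcal L_\varepsilon(C\lambda).$$
This function equals $v_j$ a.e. on $O'\cap\{H_j\le\lambda\}$. For fixed large $\lambda$, Arzelà–Ascoli gives a subsequence converging locally uniformly to a $C\lambda$-Lipschitz map $u^\lambda$, and
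$$|O'\cap\{u^\lambda\ne u\}|\le\limsup_j|\{H_j>\lambda\}|.\tag{2.9}$$

**Lemma 3.** *Let $p$ be Lipschitz, with $\nabla p$ compactly supported in a bounded open set $A$, and let $\eta>0$. There are $\Lambda$ and functions $h_\sigma\in\mathcal L_\sigma(\Lambda)$, supported in a fixed compact subset of $A$, such that as $\sigma\to0$,*
$$\sup|h_\sigma|\to0,\qquad\limsup E_\sigma(p+h_\sigma)\le\int g(\nabla p)+\eta.$$

In the local model we simply use $h_0=0$.

*Proof.* It suffices to construct $h_\sigma$ along a subsequence of any sequence $\sigma_j\to0$, with $\Lambda$ and the support independent of that sequence. Take cubes $O\Supset Q\Supset A$ and a recovery sequence $v_j\to p$ on $O$. Use (2.8) with $O'=Q$.

We have $\sum_n2^{nd}|\{H_j>2^n\}|\le C$, with $C$ independent of the sequence for large $j$. So along a subsequence some $\lambda\in\{2^{N+1},\dots,2^{2N}\}$ satisfies $\lambda^d|\{H_j>\lambda\}|\le C/N$.

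Let $p^\lambda$ be the limit of $v_j^\lambda$ and put $k_j=v_j^\lambda-p^\lambda$. Then $k_j\to0$ locally uniformly, and $p+k_j\in\mathcal L_{\sigma_j}(C\lambda)$ for large $N$. By (2.9), $p+k_j=v_j$ on $Q$ outside a set of measure at most $C/(N\lambda^d)$. By (2.6),
$$\limsup E_{\sigma_j}(p+k_j;Q)\le\int g(\nabla p)+C/N.$$
Fix $N$ with $C/N\le\eta$.

Take $\chi\in C_c^\infty(A;[0,1])$ equal to $1$ near $\operatorname{supp}\nabla p$, and set $h_{\sigma_j}=\chi k_j$. For fixed $\xi$,
$$\partial^\xi_{\sigma_j}(p+\chi k_j)=\chi\,\partial^\xi_{\sigma_j}(p+k_j)+o(1)\quad\text{in }L^d.$$
Moreover $f(\xi,\chi z)\le f(\xi,z)$. Dominated convergence in $\xi$, with majorant $CM(\xi)(1+|\xi|^d)$, concludes the proof. ∎

## 3. The energy of a system of necks

A *neck* $a$ of length $T$ consists of a centre $x_a$, a radius $\rho_a>0$ and a weight $c_a>0$. Define its annulus, slope and profile by
$$A_a=x_a+\rho_a\mathbb A_T,\qquad b_a=\frac{c_a}{\rho_a},\qquad\ell_a(x)=\min\Big\{T,\log_+\frac{e^T\rho_a}{|x-x_a|}\Big\}.$$
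Let $[v]_a$ be the mean of $v$ on the outer sphere of $A_a$ minus its mean on the inner sphere. With $\mathbf a(Z)=|Z|^{d-2}Z$, we have componentwise
$$\omega[v]_a=\int_{A_a}\nabla v\cdot\frac{x-x_a}{|x-x_a|^d}\,dx=-\int\mathbf a(\nabla\ell_a)\cdot\nabla v.\tag{3.1}$$

**Definition 4.** A *neck system* of length $T\ge4$ with constant $C_0$ assigns to each $j$ a finite family of necks of length $T$, lying in a fixed bounded set, such that:

- **(N1)** $\limsup_jT\sum_ac_a^d\le C_0$.
- **(N2)** The quantities $|\bigcup_aB(x_a,e^T\rho_a)|$, $\max_a\varepsilon/\rho_a$ and $\sup_x\sum_ac_a1_{A_a}(x)$ tend to $0$.
- **(N3)** If $a\ne a'$ and $A_a\cap A_{a'}\ne\emptyset$, then $b_a$ and $b_{a'}$ differ by a factor at least $\Lambda_j$, where $\Lambda_j\to\infty$.

The sets $A_a'=A_a\setminus\bigcup_{b_{a'}>b_a}A_{a'}$ are disjoint. By (N3),
$$\sum_ab_a1_{A_a\setminus A_a'}\le2\Lambda_j^{-1}\sum_ab_a1_{A'_a}.$$
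Since $\sum_ab_a^d|A_a|$ is bounded and $\int|\nabla\ell_a|^d=\omega T$, it follows that
$$\Big\|\sum_ab_a1_{A_a\setminus A_a'}\Big\|_d\to0,\qquad\limsup_j\Big\|\sum_ac_a|\nabla\ell_a|\Big\|_d^d\le\omega C_0.\tag{3.2}$$
For bounded vectors $z_a$, we also have $\sum_ac_az_a\ell_a\to0$ in $L^d$. Indeed, the gradients are bounded in $L^d$ and the supports have vanishing measure.

**Proposition 5 (lower bound).** *Let $O$ be bounded and open, and let $v_j\to u$ in $L^d(O)$ with $F_\varepsilon(v_j;O)$ bounded. Take a neck system whose balls lie in a fixed compact subset of $O$, and uniformly bounded vectors $\zeta_a\in\mathbb R^m$. Then*
$$\liminf_j\Big\{(1+\tau_T)F_\varepsilon(v_j;O)-\sum_a\big(c_a^{d-1}\zeta_a\cdot[\hat v_j]_a-Tc_a^d\varphi^*(\zeta_a)\big)\Big\}\ge\int_Og(\nabla u).$$
*In the continuous model, this remains true after deleting all interactions with an endpoint in a set $Z_j$, provided $|Z_j|\to0$ and $Z_j$ misses all the annuli.*

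The system may be empty. In particular $u\in W^{1,d}(O)$.

*Proof.* Pass to a subsequence realizing the lower limit. Fix finitely many disjoint cubes $Q_k\Subset O$, and choose $O'\Subset O$ containing them and the necks. Fix a large integer $N$. Constants below do not depend on $N$ or $j$.

*Choice of a level.* Let $\lambda$ range over $\{2^{N+1},\dots,2^{2N}\}$. Once $\Lambda_j\ge2^N$, any two of the numbers $\lambda b_a$ with $x\in A_a$ differ by a factor at least $2$. Hence
$$\sum_\lambda\sum_a(\lambda b_a)^d1_{A_a\cap\{H_j>\lambda b_a\}}\le CH_j^d.$$
Likewise $\sum_\lambda\lambda^d1_{\{H_j>\lambda\}}\le CH_j^d$. Along a subsequence, one fixed $\lambda$ therefore satisfies
$$\lambda^d|\{H_j>\lambda\}|+\sum_a(\lambda b_a)^d|A_a\cap\{H_j>\lambda b_a\}|\le C/N.\tag{3.3}$$

*The necks.* Put $v_a=v_j^{\lambda b_a}$ and $p_a=p_j^{\lambda b_a}$. By (2.6), (3.2) and (3.3),
$$\sum_aE_\varepsilon(v_a;A_a)\le\sum_aE_\varepsilon(v_j;A_a')+C/N+o(1).$$
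The rescaled function $c_a^{-1}(v_a(x_a+\rho_a\,\cdot)-p_a(x_a))$ belongs to $\mathcal L_{\varepsilon/\rho_a}(C\lambda)$, and $\varepsilon/\rho_a\to0$ uniformly. Arzelà–Ascoli, (2.7) and Lemma 1 apply along any choice of necks $a=a(j)$. Thus, uniformly in $a$,
$$(1+\tau_T)E_\varepsilon(v_a;A_a)+o(1)c_a^d\ \ge\ T^{1-d}\varphi([p_a]_a)\ \ge\ c_a^{d-1}\zeta_a\cdot[p_a]_a-Tc_a^d\varphi^*(\zeta_a).$$
The second step is Fenchel's inequality.

We have $|\nabla p_a-\nabla\hat v_j|\le CH_j1_{\{H_j>\lambda b_a\}}$. By (3.1) and (N3),
$$\sum_ac_a^{d-1}\big|[p_a]_a-[\hat v_j]_a\big|\le C\int H_j\sum_ab_a^{d-1}1_{A_a\cap\{b_a<H_j/\lambda\}}\le C\lambda^{1-d}\int H_j^d\le C2^{-N}.$$

*The bulk.* Let $S_k=Q_k\setminus(Z_j\cup\bigcup_aA_a)$, with $Z_j=\emptyset$ if nothing is deleted. By (2.6), (N2) and (3.3),
$$\sum_kE_\varepsilon(v_j^\lambda;Q_k)\le\sum_kE_\varepsilon(v_j;S_k)+C/N+o(1).$$
By (2.7), the lower limit of the left side is at least $\sum_k\int_{Q_k\cap\{u^\lambda=u\}}g(\nabla u)$. By (2.9), this tends to $\sum_k\int_{Q_k}g(\nabla u)$ as $N\to\infty$.

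The sets $A_a'$ and $S_k$ are disjoint, avoid $Z_j$, and have convex hulls in a fixed compact subset of $O$. Add the estimates, let $N\to\infty$, and exhaust $O$ by cubes. ∎

**Proposition 6 (upper bound).** *Take a neck system, uniformly bounded vectors $z_a$, a compactly supported $u\in W^{1,d}(\mathbb R^d;\mathbb R^m)$, and $\eta>0$. There are functions $h_j$, supported in a fixed bounded set and with $\sup|h_j|\to0$, such that $V_j=u-\sum_ac_az_a\ell_a+h_j$ satisfies*
$$\limsup_j\Big\{E_\varepsilon(V_j)-(1+\tau_T)T\sum_ac_a^d\varphi(z_a)\Big\}\le\int g(\nabla u)+\eta.$$

*Proof.* By (2.4) and (3.2), we may assume that $u$ is smooth and that the $z_a$ lie in a fixed finite set. Let $\eta'>0$. For each $z$ in that set, (2.2) gives a Lipschitz map $p^z$ with gradient compactly supported in $\mathbb A_T$, equal to $-Tz$ inside the annulus and to $0$ outside, such that
$$\int g(\nabla p^z)\le(1+\tau_T)T\varphi(z)+\eta'.$$
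Apply Lemma 3 with error $\eta'$ to $p^z$ on $\mathbb A_T$, obtaining $h^z_\sigma$, and to $u$, obtaining $h^u_\sigma$. Put
$$v_0=u+h^u_\varepsilon,\qquad v_a=c_a\big(p^{z_a}+h^{z_a}_{\varepsilon/\rho_a}\big)\Big(\frac{\cdot-x_a}{\rho_a}\Big),\qquad V_j=v_0+\sum_av_a.$$
Since $|v_a+c_az_a\ell_a|\le Cc_a1_{A_a}$, (N2) shows that $V_j$ has the required form.

Fix $\xi$. For large $j$, we have $|\partial^\xi_\varepsilon v_0|\le C_\xi$ and $|\partial^\xi_\varepsilon v_a|\le C_\xi b_a1_{A_a}$. By (3.2) and (N2), up to an error tending to zero in $L^d$, the function $\partial^\xi_\varepsilon V_j$ equals $\partial^\xi_\varepsilon v_a$ on each $A'_a$ and $\partial^\xi_\varepsilon v_0$ elsewhere. Hence
$$\int f(\xi,\partial^\xi_\varepsilon V_j)\,dx\le\int f(\xi,\partial^\xi_\varepsilon v_0)\,dx+\sum_a\int f(\xi,\partial^\xi_\varepsilon v_a)\,dx+o(1).$$
The pointwise bounds are uniform for $|\xi|\le1$. Subadditivity then gives $\|\partial^\xi_\varepsilon V_j\|_d\le C(1+|\xi|)$ for all $\xi$. By dominated convergence,
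$$E_\varepsilon(V_j)\le E_\varepsilon(v_0)+\sum_aE_\varepsilon(v_a)+o(1).$$
Scaling and (N1) give the claim when $\eta'$ is small. ∎

## 4. Decomposition of positive measures into necks

Let $\|\cdot\|_*$ be the norm dual to $\|\nabla v\|_d$ on $W_0^{1,d}(D)$.

**Proposition 7.** *Let $\nu_j\ge0$ be measures supported in a fixed compact subset of $D$, with $\sup_j\|\nu_j\|_*<\infty$. Let $0<t_j<s_j\to0$ and $\varepsilon_j\le t_j$. There is $C_0$ with the following property. For every $\eta>0$, there is a neck system of length $T>1/\eta$ with constant $C_0$, lying in a fixed compact subset of $D$, such that*
$$\limsup_j\Big\|J_{t_j}*\nu_j-J_{s_j}*\nu_j+\omega\sum_ac_a^{d-1}[\,\cdot\,]_a\Big\|_*\le\eta.$$

*Proof.* Write $\nu=\nu_j$. The masses are bounded. We use the following half of Wolff's inequality ([HW], [AH, §4.5]):
$$\int\!\!\int_0^1\nu(B(x,s))^{q-1}\frac{ds}s\,d\nu(x)\le C\|\nu\|^q_{W^{-1,q}(\mathbb R^d)}.$$
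It shows that the nonincreasing sequence $S_n=\int\nu(B(x,d2^{-n}))^{q-1}d\nu(x)$ satisfies $\sum_{n\ge0}S_n\le C$, uniformly in $j$. In any translated dyadic grid, the sum of $\nu(Q)^q$ over cubes of side $2^{-n}$ is at most $S_n$. Cubes are half-open, and we ignore those of zero mass.

**Step 1: a weighted estimate.** Let $l(Q)$ denote side length. For $\|\nabla v\|_d\le1$, put $O_Q=l(Q)^{1-d}\int_Q|\nabla v|$. For any finite family of dyadic cubes and numbers $0\le\beta_Q\le\nu(Q)$, we claim that
$$\sum_Q\beta_QO_Q\le C\Big(\sum_Q\beta_Q\,\nu(Q)^{q-1}\Big)^{1/q}.\tag{4.1}$$
Let $G_n=\sum_{l(Q)=2^{-n}}\beta_Ql(Q)^{1-d}1_Q$. Pointwise,
$$\Big(\sum_nG_n\Big)^q\le q\sum_nG_n\Big(\sum_{n'\ge n}G_{n'}\Big)^{q-1}.$$
On a cube $Q$ of side $2^{-n}$, the mean of $\sum_{n'\ge n}G_{n'}$ is at most $2\nu(Q)l(Q)^{1-d}$. Since $q-1=1/(d-1)\le1$, Jensen's inequality gives $\int(\sum_nG_n)^q\le C\sum_Q\beta_Q\nu(Q)^{q-1}$. Hölder's inequality proves (4.1).

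**Step 2: choice of the grid.** Fix a small $\theta>0$, then an integer $k$ with $\theta2^k\ge e^4d$. Constants depend on $\theta$ or $k$ only when indicated.

Choose $n_0$ with $s_j\le2^{-n_0}<2s_j$. *Generation* $i$ consists of the cubes of side $l_i=2^{-n_0-ik}$, for $0\le i\le I$, where $I$ is maximal with $l_I\ge t_j$. Children and ancestors refer to these generations. By monotonicity of $S_n$, for large $j$,
$$\sigma_j:=S_{n_0}\le C/n_0\to0,\qquad\sum_{i\ge0}S_{n_0+ik}\le\sigma_j+C/k\le C'/k.\tag{4.2}$$

For a cube $R$ of generation less than $I$, let $R^*$ be a child of largest mass, and let $x_R$ be the centre of $R^*$. Call $R$ *central* if $B(x_R,\theta l(R))\subset R$. If $R$ is not central, all of $R^*$ lies within $2\theta l(R)$ of $\partial R$.

Translate the grid by a uniformly random vector of $[0,1)^d$. A given point lies within $2\theta l_i$ of the boundary of its generation-$i$ cube with probability at most $4d\theta$. Integrate this bound against $\nu(B(x,dl_i))^{q-1}d\nu(x)$ and sum over $i$. We can then fix a translation for which
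$$\sum_{R\text{ not central}}\nu(R^*)\nu(R)^{q-1}\le C\theta/k.\tag{4.3}$$

**Step 3: discarding cubes.** Let $Q$ range over the descendants of $R$ that lie $n$ generations below it. Call $Q$ *light* if $\nu(Q)\le\nu(R)/2$. Then
$$\nu(R)^q-\sum_Q\nu(Q)^q\ge(1-2^{1-q})\,\nu(R)^{q-1}\sum_{Q\text{ light}}\nu(Q).$$
Summing over $R$, the left side telescopes, so
$$\sum_R\nu(R)^{q-1}\sum_{Q\text{ light}}\nu(Q)\le Cn\sigma_j.\tag{4.4}$$
Every child other than $R^*$ is light. The case $n=1$ therefore gives
$$\sum_R\big(\nu(R)-\nu(R^*)\big)\nu(R)^{q-1}\to0.\tag{4.5}$$

Choose integers $N=N_j\to\infty$ with $N\sigma_j\to0$. Write $Q^{(n)}$ for the $n$-th ancestor of $Q$. Call a cube $Q$ of generation $i$ *dominant* if
$$N<i<I-N,\qquad\nu(Q)>\tfrac12\nu(Q^{(N)}),\qquad\nu(Q)>2^{-n}\nu(Q^{(n)})\ \text{ for }N<n\le i.$$
For a dominant cube, the last inequality holds for all $1\le n\le i$.

Consider the contribution of the other cubes to $\sum\nu(Q)^q$. Those violating the first condition contribute at most $CN\sigma_j$. So do those violating the second, by (4.4). Those violating the third contribute at most $\sum_{n>N}2^{-n(q-1)}\sum_R\nu(R)^q$. Hence
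$$\sum_{Q\text{ not dominant}}\nu(Q)^q\to0.\tag{4.6}$$

**Step 4: the necks.** Call a cube *selected* if it is central and dominant. To each selected $R$ assign the neck
$$x_a=x_R,\qquad\rho_a=d2^{-k}l(R),\qquad\omega c_a^{d-1}=\nu(R),\qquad T=\log(\theta2^k/d).$$
Its outer ball is $B(x_R,\theta l(R))$, and $A_a\subset R\setminus R^*$. Since $T\le k$, (4.2) gives (N1) with $C_0$ independent of $\theta$ and $k$.

If $Q\subsetneq R$ are selected and $n$ generations apart, their slopes satisfy
$$b_Q/b_R\ge2^{-n/(d-1)}2^{kn}\ge2^n.\tag{4.7}$$
If their annuli meet, then $Q\not\subset R^*$, so $\nu(Q)\le\nu(R)/2$. Dominance of $Q$ then forces $n>N$. This proves (N3) with $\Lambda_j=2^N$.

The same halving of mass gives $\sum_ac_a1_{A_a}\le C\max_ac_a\le C\sigma_j^{1/d}$. Each generation-zero cube contains at most $2^i$ dominant cubes of generation $i$. So the selected cubes have total volume at most $C\sum_{i>N}2^i2^{-ikd}\to0$. Finally, $\rho_a\ge2^{Nk}t_j$. This proves (N2).

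**Step 5: the error.** Let $v\in C_c^\infty(D)$ with $\|\nabla v\|_d\le1$, and let $v_Q$ denote its mean on $Q$. All errors below are uniform in $v$.

For $x$ in a cube $Q$ of generation $I$, we have $|J_{t_j}*v(x)-v_Q|\le C_k\|\nabla v\|_{L^d(3Q)}$. The same holds for $s_j$ and generation $0$. Hölder's inequality and telescoping give
$$\langle J_{t_j}*\nu-J_{s_j}*\nu,v\rangle=\sum_R\ \sum_{Q\text{ child of }R}\nu(Q)(v_Q-v_R)+O(C_k\sigma_j^{1/q}).$$

Here $|v_Q-v_R|\le C_kO_R$. By (4.1), (4.5) and (4.6), the following operations change the sum by $o(1)$:

- deleting the terms with $Q\ne R^*$;
- deleting the terms with $R$ not dominant;
- replacing $\nu(R^*)$ by $\nu(R)$ when $R$ is selected.

For the remaining non-central $R$, use the sharper bound $|v_{R^*}-v_R|\le C\sum_{R^*\subsetneq Q\subset R}O_Q$, where the sum runs over the $k$ intermediate dyadic cubes. Different $R$ give disjoint families of cubes. Apply (4.1) with $\beta_Q=\nu(R^*)$ and use $\nu(Q)\le\nu(R)$. By (4.3), these terms contribute at most $C(k\cdot\theta/k)^{1/q}=C\theta^{1/q}$.

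For selected $R$, the trace and Poincaré inequalities give
$$\big|v_{R^*}-v_R+[v]_a\big|\le C_\theta O_R+C\rho_a^{1-d}\int_{B(x_a,\rho_a)}|\nabla v|.$$
Multiply by $\nu(R)$ and sum. By (4.1) and (4.2), the first term contributes at most $C_\theta k^{-1/q}$. The second contributes at most
$$C\Big\|\sum_ab_a^{d-1}1_{B(x_a,\rho_a)}\Big\|_q\le C\Big(\sum_ac_a^d\Big)^{1/q}\le Ck^{-1/q},$$
because by (4.7) the sum inside the norm is pointwise at most twice its largest term.

The total error is at most $C\theta^{1/q}+C_\theta k^{-1/q}+o(1)$. Choose $\theta$ small, then $k$ large. ∎

## 5. Proof of Theorem A

Let $w_j\in W_0^{1,d}(D\setminus K_j)$ solve $-\operatorname{div}\mathbf a(\nabla w_j)=1$ in $D\setminus K_j$, and extend it by zero. Let $w\in X$ solve
$$\int\mathbf a(\nabla w)\cdot\nabla v+\int|w|^{d-2}wv\,d\mu=\int v\qquad\text{for all }v\in X.$$
We use the following consequences of (1.2), from [DM]:

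- The functions $w_j$ and $w$ are nonnegative and uniformly bounded.
- $w_j\rightharpoonup w$ in $W_0^{1,d}(D)$, and $\nabla w_j\to\nabla w$ in measure.
- $\nu_j:=1+\operatorname{div}\mathbf a(\nabla w_j)$ is a nonnegative measure in $D$, supported in $K_j$.
- The set $\{w\psi:\psi\in C_c^\infty(D)\}$ is dense in $X$.

In particular, $\nu_j\rightharpoonup\nu:=1+\operatorname{div}\mathbf a(\nabla w)$ in $W^{-1,q}(D)$, and $\langle\nu,v\rangle=\int w^{d-1}v\,d\mu$ for $v\in X$. By density, elements of $X$ vanish $\mu$-a.e. on $\{w=0\}$.

**Step 1: the scale $\varepsilon$ carries no energy.** This step is needed only for $\varepsilon>0$. Fix $x_0\in P_j$ and $C_1>4\sup_j\|w_j\|_\infty$. On $\varepsilon<s=|x-x_0|<\sqrt\varepsilon$, define an increasing radial function $W$ by
$$W(\varepsilon)=0,\qquad(sW'(s))^{d-1}=(C_1/|\log\varepsilon|)^{d-1}-s^d/d.$$
It solves $-\operatorname{div}\mathbf a(\nabla W)=1$, and $W(\sqrt\varepsilon)\ge C_1/4$ for small $\varepsilon$. The function $w_j$ is a subsolution and vanishes on $B(x_0,\varepsilon)$, so $w_j\le W$ on this annulus.

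Testing the equation of $w_j$ with $\min\{w_j,t\}$ gives $\int_{\{w_j<t\}}|\nabla w_j|^d\le t|D|$. Therefore
$$\sup_{\mathcal N_j}w_j\le C/|\log\varepsilon|,\qquad\int_{\mathcal N_j}|\nabla w_j|^d\to0.\tag{5.1}$$

Let $\chi_j$ be a cut-off equal to $1$ near $K_j$ and to $0$ outside $\mathcal N_j$, with $|\nabla\chi_j|\le1/\varepsilon$. Since $\langle\nu_j,v\rangle=\langle\nu_j,\chi_jv\rangle$, the definition of $\nu_j$ and (5.1) give
$$|\langle\nu_j,v\rangle|\le o(1)\big(\|\nabla v\|_d+\varepsilon^{-1}\|v\|_{L^d(\mathcal N_j)}\big).\tag{5.2}$$
Applied to $v-J_\varepsilon*v$, this yields $\|\nu_j-J_\varepsilon*\nu_j\|_*\to0$.

**Step 2: the structure of $w_j$.** For fixed small $s$, we have $J_s*\nu_j\to J_s*\nu$ uniformly. We can thus choose $s_j\to0$ so slowly that $s_j>\varepsilon$ and $\|J_{s_j}*\nu_j-\nu\|_*\to0$. Take $t_j=\varepsilon$. In the local model, take instead $t_j<s_j$ so small that $\|\nu_j-J_{t_j}*\nu_j\|_*\to0$.

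For $0<\eta<1$, Proposition 7 gives a neck system with $T>1/\eta$, with $C_0$ independent of $\eta$, and with
$$\limsup_j\Big\|\nu_j-\nu+\omega\sum_ac_a^{d-1}[\,\cdot\,]_a\Big\|_*\le\eta.\tag{5.3}$$
Put $U_j=\sum_ac_a\ell_a$. By (3.2), and because $\nabla w$ has vanishing $L^d$ norm on $\bigcup_aA_a$,
$$\mathbf a(\nabla w-\nabla U_j)-\mathbf a(\nabla w)+\sum_a\mathbf a(c_a\nabla\ell_a)\to0\quad\text{in }L^q,$$
$$|\nabla w-\nabla U_j|^d-|\nabla w|^d-\sum_ac_a^d|\nabla\ell_a|^d\to0\quad\text{in }L^1.$$
The first limit, (3.1) and (5.3) give
$$\limsup_j\big\|\operatorname{div}\big(\mathbf a(\nabla w_j)-\mathbf a(\nabla w-\nabla U_j)\big)\big\|_*\le\eta.$$
Test with $w_j-w+U_j$ and use $(\mathbf a(Z)-\mathbf a(Z'))\cdot(Z-Z')\ge c|Z-Z'|^d$. This gives
$$\limsup_j\|\nabla(w_j-w+U_j)\|_d\le C\eta^{1/(d-1)}.\tag{5.4}$$

For $\chi\in C_c^\infty(D)$, test the equations of $w_j$ and $w$ with $\chi w_j$ and $\chi w$. We obtain
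$$\int\chi|\nabla w_j|^d\to\int\chi|\nabla w|^d+\int\chi w^d\,d\mu,$$
and this extends to $\chi\in C_c(D)$. Together with (5.4) and the $L^1$ limit above, it implies
$$\limsup_j\Big|\omega T\sum_ac_a^d\chi(x_a)-\int\chi w^d\,d\mu\Big|\le C\|\chi\|_\infty\eta^{1/(d-1)}.\tag{5.5}$$

**Step 3: the lower bound on any open $O\subset D$.** Let $v_j\to u$ in $L^d(O)$ be admissible, with bounded energy. Fix $\zeta\in C_c^\infty(O;\mathbb R^m)$ and put $\psi_j=\zeta\cdot\hat v_j$. Then $\psi_j\rightharpoonup\zeta\cdot u$ in $W_0^{1,d}(D)$. We claim that
$$\langle\nu_j,\psi_j\rangle\to0,\qquad\zeta\cdot u\in X.\tag{5.6}$$
In the local model this follows from $\psi_j\in W_0^{1,d}(D\setminus K_j)$ and (1.2).

In the other models, cover $\mathcal N_j$ by the balls of radius $(d+3)\varepsilon$ centred on a maximal $\varepsilon$-separated subset of $P_j$. These balls have bounded overlap. In each ball $B$ meeting $\operatorname{supp}\zeta$, the function $v_j$ vanishes on a set of measure at least $c\varepsilon^d$. This holds by thickness, or because $v_j$ vanishes on a lattice cell. On that set $\hat v_j=-\varepsilon e_j$, so Poincaré's inequality gives
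$$\int_B|\hat v_j|^d\le C\varepsilon^d\int_B\big(|\nabla\hat v_j|^d+|e_j|^d\big).$$
Thus $\|\psi_j\|_{L^d(\mathcal N_j)}\le C\varepsilon$, and (5.2) gives the first claim. The functions $(1-\chi_j)\psi_j$ are bounded in $W_0^{1,d}(D\setminus K_j)$ and tend to $\zeta\cdot u$ in $L^d$. So (1.2) gives the second claim.

By (3.1), (3.2), (N2) and the local strong $L^d$ convergence of $\hat v_j$,
$$\sum_ac_a^{d-1}\big([\psi_j]_a-\zeta(x_a)\cdot[\hat v_j]_a\big)\to0.$$
Testing (5.3) with $\psi_j$ and using (5.6), we get
$$\liminf_j\ \omega\sum_ac_a^{d-1}\zeta(x_a)\cdot[\hat v_j]_a\ge\int\zeta\cdot u\,w^{d-1}d\mu-C\eta.$$
Apply Proposition 5 to the necks centred in $\operatorname{supp}\zeta$, with $\zeta_a=\zeta(x_a)$. Use (5.5) with $\chi=\varphi^*(\zeta)$ and let $\eta\to0$. This gives
$$\liminf_jF_\varepsilon(v_j;O)\ge\int_Og(\nabla u)+\frac1\omega\int_{O\cap\{w>0\}}\Big(\zeta\cdot\frac uw-\varphi^*(\zeta)\Big)w^d\,d\mu.$$

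The measure $w^d\mu$ is finite, and $u/w\in L^d_{\rm loc}(O;w^d\mu)$ by (5.6). Since $\varphi=\varphi^{**}$, the supremum of the last integral over $\zeta$ is $\int_{O\cap\{w>0\}}\varphi(u)\,d\mu$. By (5.6) again, $u=0$ $\mu$-a.e. on $O\cap\{w=0\}$. Hence
$$\liminf_jF_\varepsilon(v_j;O)\ge\mathcal F(u;O):=\int_Og(\nabla u)+\frac1\omega\int_O\varphi(u)\,d\mu.\tag{5.7}$$

**Step 4: the upper bound on $D$.** Let $u=w\psi$ with $\psi\in C_c^\infty(D;\mathbb R^m)$. Apply Proposition 6 with $z_a=\psi(x_a)$, obtaining $V_j$ and $h_j$. Put $\tilde V_j=w_j\psi+h_j$. Then
$$\tilde V_j-V_j=(w_j-w+U_j)\psi-\sum_ac_a(\psi-\psi(x_a))\ell_a.$$
The gradient of the last sum tends to $0$ in $L^d$, by (3.2) and because $U_j\to0$ in $L^d$. By (5.4), (2.4), and (5.5) with $\chi=\varphi(\psi)$,
$$\limsup_jE_\varepsilon(\tilde V_j)\le\mathcal F(u;D)+C\big(\eta^{1/(d-1)}+\tau_T\big),$$
with $C$ independent of $\eta$.

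Moreover $\tilde V_j\to u$ in $L^d$, and $\sup_{\mathcal N_j}|\tilde V_j|\to0$. The latter follows from (5.1), or from $w_j=0$ on $P_j$ in the local model. Apply Lemma 2 and let $\eta\to0$. The upper Γ-limit on $D$ is then at most $\mathcal F(u;D)$. By density and lower semicontinuity of the upper Γ-limit, this holds for all $u\in X^m$.

**Step 5: localization.** Let $\mathcal F(u;\Omega)<\infty$. By truncation we may assume that $u$ is bounded. Since $\mu$ is finite near $\partial\Omega$, the function $u$ extends to an element of $X^m$. Take a recovery sequence $v_j$ on $D$. We have
$$F_\varepsilon(v_j;\Omega)\le F_\varepsilon(v_j;D)-F_\varepsilon(v_j;D\setminus\overline\Omega).$$
Using (5.7) on $D\setminus\overline\Omega$ and $\mu(\partial\Omega)=0$, we conclude that $\limsup_jF_\varepsilon(v_j;\Omega)\le\mathcal F(u;\Omega)$. ∎

## 6. Proofs of Theorem B and Corollary C

Let $x_i=\delta i$ for $i\in\mathbb Z^d$. Let $Q_i$ be the period cell and $P^i$ the hole centred at $x_i$. If $\beta<\infty$, then $r/\varepsilon\to0$ and $r/\delta\to0$.

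When $0<\gamma<\infty$, we have $|\log\delta|=o(|\log\bar r|)$, and we use the following *periodic necks*. Fix $T$, and let $n$ be the largest integer with $(\bar r/\delta)e^{nT}\le\delta^2$. Around each $x_i$ in a bounded set, take the necks
$$\rho_{i,h}=(\bar r/\delta)e^{hT},\qquad c_{i,h}=1/(nT),\qquad0\le h<n.$$
Then $(nT)^{1-d}=(\gamma+o(1))\delta^d$. The annuli are disjoint, avoid $P_j$, and satisfy (N1)–(N3).

### 6.1 Lower bound

Let $O$ be bounded and open, and let $v_j\to u$ in $L^d(O)$ be admissible with bounded energy.

We may assume that the $v_j$ are uniformly bounded. Indeed, use (2.5) with $\vartheta=1$ on $[0,L]$ and $\vartheta=0$ on $[L^2,\infty)$. By (2.8), for $O'\Subset O$,
$$F_\varepsilon(\Theta\circ v_j;O')\le F_\varepsilon(v_j;O)+C_{O'}/\log L.$$
The general case follows from the bounded one by letting $L\to\infty$ and then $O'\uparrow O$.

Fix an open set $O''\Subset O$, and sum only over $x_i\in O''$. Let $u_i$ and $y_i$ be the means of $\hat v_j$ on $Q_i$ and on $B(x_i,\bar r)$. The step functions with values $u_i$ converge to $u$ in $L^d_{\rm loc}(O'')$. For fixed $k$, the balls $B(x_i,k\bar r)$ overlap at most $C_k(1+\bar r/\delta)^d$ times. So (2.8) and Poincaré's inequality give
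$$\sum_i\frac{\delta^d}{\bar r^{\,d}}\int_{B(x_i,k\bar r)}|v_j-y_i|^d\le C_k(\delta+\bar r)^d\to0.\tag{6.1}$$

*Interactions with the holes.* Consider the continuous model with $r\le\varepsilon$. Let $\mathcal I_j$ be the energy of the interactions with an endpoint in $P_j$, and put $\Xi_k=\{\xi:|\xi|\le k,\ M(\xi)\le k\}$. Pairs with both endpoints in $P_j$ contribute zero, so for large $j$
$$\mathcal I_j\ge\varepsilon^{-d}\sum_i\int_{P^i}\int_{\Xi_k}\big(f(\xi,v_j(x+\varepsilon\xi))+f(\xi,-v_j(x-\varepsilon\xi))\big)\,d\xi\,dx.$$
Use (L) and (6.1) to replace $v_j$ by $y_i$, and then let $k\to\infty$. This gives
$$\mathcal I_j\ge\Big(\frac r{\varepsilon\delta}\Big)^d\Big(\sum_i\delta^d\kappa(y_i)-o(1)\Big).\tag{6.2}$$

If $\beta=\infty$, we claim that $\sum_i\delta^d|y_i|^d\to0$. In the case just considered, this follows from (6.2) and $\kappa\ge c|\cdot|^d$. In the discrete model, or when $r\ge\varepsilon$, the function $v_j$ vanishes on a subset of $B(x_i,d\bar r)$ of measure at least $c\bar r^{\,d}$, and the claim follows from (6.1).

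*Energy between the scales $\bar r$ and $\delta$.* If $\gamma=\infty$, then $\sum_i\delta^d|u_i-y_i|^d\to0$. When $\bar r\le\delta/2$, this sum is at most $C\delta^d|\log\bar r|^{d-1}$ by (2.3). When $\bar r>\delta/2$, the step functions with values $y_i$ also converge to $u$, because $\hat v_j\to u$ in $L^d_{\rm loc}(O)$ and $\bar r\to0$.

If $0<\gamma<\infty$, use the periodic necks and put $Y_i=\sum_h[\hat v_j]_{i,h}$. This sum telescopes, and (2.3) gives
$$\sum_i\delta^d|Y_i-(u_i-y_i)|^d\le C\delta^d|\log\delta|^{d-1}\to0.$$
Choose $\zeta_{i,h}=\zeta_i\in\partial\varphi(Y_i)$. These vectors are bounded, and the neck sum in Proposition 5 equals
$$(nT)^{1-d}\sum_i\varphi(Y_i)=\gamma\sum_i\delta^d\varphi(u_i-y_i)+o(1).$$

*Conclusion.* Apply Proposition 5 with these necks, or with none if $\gamma\in\{0,\infty\}$. If $\beta<\infty$, take $Z_j=P_j\cap O$ and add (6.2). Let $T\to\infty$. In every case, for all finite $\gamma'\le\gamma$ and $\beta'\le\beta$,
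$$\begin{aligned}\liminf_jF_\varepsilon(v_j;O)&\ge\int_Og(\nabla u)+\liminf_j\sum_i\delta^d\big(\gamma'\varphi(u_i-y_i)+\beta'\kappa(y_i)\big)\\&\ge\int_Og(\nabla u)+\int_{O''}\Psi_{\gamma',\beta'}(u).\end{aligned}$$
Since $\varphi$ and $\kappa$ are continuous and comparable to $|\cdot|^d$, we have $\Psi_{\gamma',\beta'}\uparrow\Psi_{\gamma,\beta}$ as $\gamma'\uparrow\gamma$ and $\beta'\uparrow\beta$. Letting also $O''\uparrow O$ proves the lower bound.

### 6.2 Upper bound

If $\gamma=\beta=\infty$, the limit is finite only at $u=0$, and $v_j=0$ is a recovery sequence. Otherwise $\Psi_{\gamma,\beta}$ is continuous with $d$-growth. By density and the localization argument of Section 5, it suffices to construct recovery sequences on a ball $D\Supset\Omega$ for $u\in C_c^\infty(D;\mathbb R^m)$.

Suppose $\gamma>0$. Choose $y_i$ attaining the minimum in $\Psi_{\gamma,\beta}(u(x_i))$. Then $|y_i|\le C|u(x_i)|$. If $\gamma<\infty$, apply Proposition 6 to the periodic necks centred in $\operatorname{supp}u$, with $z_{i,h}=u(x_i)-y_i$ and $T$ large. If $\gamma=\infty$, then $y_i=u(x_i)$, and we apply it with no necks.

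For any $\eta>0$ we obtain uniformly bounded functions $V_j\to u$, with supports in a fixed bounded set, such that
$$E_\varepsilon(V_j)\le\int g(\nabla u)+\sum_i\delta^d\gamma\varphi(u(x_i)-y_i)+\eta+o(1).$$
For each fixed $k$, we have $V_j=y_i+o(1)$ on $B(x_i,k\bar r)$, uniformly in $i\in\mathbb Z^d$.

If $\beta=\infty$, then $y_i=0$, and Lemma 2 gives admissible functions with the same energy bound.

If $\beta<\infty$, put $v_j=V_j1_{\mathbb R^d\setminus P_j}$. Then $v_j\to u$, and
$$\begin{aligned}E_\varepsilon(v_j)-E_\varepsilon(V_j)&\le\varepsilon^{-d}\int\!\!\int_{P_j}\big(f(\xi,V_j(x+\varepsilon\xi))+f(\xi,-V_j(x-\varepsilon\xi))\big)\,dx\,d\xi\\&=\beta\sum_i\delta^d\kappa(y_i)+o(1).\end{aligned}$$
The last step is dominated convergence in $\xi$, with majorant $CM(\xi)$.

In both cases, the energy is at most
$$\int g(\nabla u)+\sum_i\delta^d\Psi_{\gamma,\beta}(u(x_i))+\eta+o(1).$$
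The sum is a Riemann sum, which proves the upper bound for $\gamma>0$.

If $\gamma=0$, enlarge the holes to side $\exp(-(\gamma'\delta^d)^{1/(1-d)})$, which is eventually at least $\bar r$. Apply the case just proved and let $\gamma'\downarrow0$. This proves Theorem B. ∎

### 6.3 Proof of Corollary C

(1) If $\varepsilon\delta/r$ is bounded, then $r\le\bar r\le Cr/\delta$. Under (1.1) this gives $|\log\bar r|\sim|\log r|$, so the $\gamma$ of Theorem B is the one in (1.1). If $\varepsilon\delta/r\to0$, then $\beta=\infty$ and the density is $\gamma\varphi$.

Otherwise, pass to a subsequence along which the limits in Theorem B exist and $\beta<\infty$. If $\beta=0$, the density vanishes. If $\beta>0$, then for $z\ne0$ and small $t>0$,
$$\Psi_{\gamma,\beta}(z)\le\gamma(1-t)^d\varphi(z)+\beta t^d\kappa(z)<\gamma\varphi(z).$$

(2) Take
$$f(\xi,z)=1_{\{|\xi|\le2\}}\big(|z_1|+|z_2|+\min\{|z_1|,|z_2|\}\big)^d,$$
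which satisfies (H), (G) and (L). Then $\kappa(1,0)=\kappa(0,1)>0$ and $\kappa(\tfrac12,\tfrac12)=(3/2)^d\kappa(1,0)$, so $\kappa$ is not convex. Since $\Psi_{\gamma,1}\to\kappa$ pointwise as $\gamma\to\infty$, the function $\Psi_{\gamma,1}$ is not convex for large finite $\gamma$. This regime is realized by $\varepsilon=\exp(-(\gamma\delta^d)^{1/(1-d)})$ and $r=\varepsilon\delta$. ∎
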